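\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cq}{\mathscr{C}_q^{+}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Central derivatives of Dirichlet $L$-functions]
{Exponential bounds for the vanishing of central derivatives of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the proportion of even, primitive characters $\chi$ (mod $q$) with $L^{(k)}(\frac12,\chi)=0$ is $O_\varepsilon((\frac{16}{81}+\varepsilon)^k)$, uniformly for $k\le\frac1{40}\log q$. The previous bound, due to Bui and Milinovich, was about $1/(16k^2)$ for fixed $k$. We also improve their proportion for each individual $k\geq1$. For example, $L'(\frac12,\chi)\ne0$ for at least $84.8\%$ of the characters. On the Generalized Riemann Hypothesis we determine exactly when these derivatives vanish, and reduce the exceptional proportion to $k^{-(1+o(1))k}$.
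\end{abstract}
\maketitle

\section{Introduction \& Statement of the Main Results}

No Dirichlet $L$-function is expected to vanish at the central point. Iwaniec and Sarnak \cite{IS} proved that $L(\frac12,\chi)\neq0$ for at least a third of the primitive characters to a large modulus. Among the later improvements are the proportions $.3411$ of Bui \cite{B}, $5/13$ of Khan, Mili\'cevi\'c and Ngo \cite{KMN} for prime moduli, and $3/8$ of Durkan and Pearce-Crump \cite{DP} for general moduli.

More can be said about derivatives. Michel and VanderKam \cite{MV} studied those of the completed $L$-function, and Bui and Milinovich \cite{BM} those of $L(s,\chi)$ itself. Let $\Cq$ be the set of even, primitive characters (mod $q$), where $q\not\equiv2\pmod 4$, and put
\[
P_k^*=\liminf_{q\to\infty}\frac{\#\{\chi\in\Cq: L^{(k)}(\frac12,\chi)\ne0\}}{|\Cq|}.
\]
The main theorem of \cite{BM} is that, for $k\ge1$,
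\begin{equation}\label{BM}
P_k^*\ge\frac1{1+\omega_k},\quad\text{where}\quad
\omega_k=\frac{\lambda\coth(\lambda/2)}{2k+1}-\frac12,\quad \lambda=k\sqrt{\frac{2k+1}{2k-1}}.
\end{equation}
In particular, $1-P_k^*\le 1/(16k^2)+O(k^{-4})$. To our knowledge, the only later gain comes from the mollifier of \cite{B}, and it lies in the third or fourth decimal place for small $k$. We show that the decay is exponential, and we allow $k$ to grow with $q$.

\begin{theorem}\label{th1}
Let $\varepsilon>0$. Uniformly for $1\le k\le\frac1{40}\log q$, we have
\[
\#\big\{\chi\in\Cq: L^{(k)}(\tfrac12,\chi)=0\big\}\ll_\varepsilon\Big(\frac{16}{81}+\varepsilon\Big)^k|\Cq|.
\]
In particular, $P_k^*=1-O(5^{-k})$. For the union of the sets $\Cq$ with $Q/2<q\le Q$, and $1\le k\le\frac1{40}\log Q$, the same bound holds with $e^{-4}$ in place of $\frac{16}{81}$.
\end{theorem}

Summing over $k$, we see that outside a proportion $O(5^{-K})$ of $\Cq$ the derivatives of all orders between $K$ and $\frac1{40}\log q$ are simultaneously non-zero.

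The constant $\frac{16}{81}$ uses the twisted fourth moment in the preprint of Gao, Wu and Zhao \cite{GWZ}, which extends work of Hough \cite{Ho} and Zacharias \cite{Z} to all moduli. Without it, our proof gives $\frac14$ in place of $\frac{16}{81}$. None of the other assertions in our theorems depends on \cite{GWZ}.

The second theorem improves \eqref{BM} for every $k$.

\begin{theorem}\label{th2}
We have
\[
P_1^*\ge\frac{192}{220+\sqrt{41}}\qquad\text{and}\qquad
P_k^*\ge\Big(1+\Big(\frac12+\frac{3}{5\cdot 2^{k}}\Big)\omega_k\Big)^{-1}\quad(k\ge2).
\]
In particular, $P_1^*\ge.8480$, $P_2^*\ge.9384$, $P_3^*\ge.9791$ and $P_4^*\ge.9920$.
\end{theorem}

The corresponding values in \cite{BM} are $.7544$, $.9083$, $.9642$ and $.9853$. On the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions, the decay is faster than any exponential. Let $r_\chi$ be the order of vanishing of $L(s,\chi)$ at $s=\frac12$.

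\begin{theorem}\label{th3}
Assume GRH, and let $1\le k\le\frac1{40}\log q$. For $\chi\in\Cq$, we have $L^{(k)}(\frac12,\chi)=0$ if and only if $r_\chi>k$. The proportion of such characters is at most
\begin{equation}\label{super}
\Big(\frac{C\log^2(2k)}{k}\Big)^{k},
\end{equation}
where $C$ is absolute. There are none if $k\ge(\frac12+\varepsilon)\log q/\log\log q$ and $q$ is large in terms of $\varepsilon$. For the union in Theorem \ref{th1}, the bound \eqref{super} may be squared.
\end{theorem}

A proof of GRH for Dirichlet $L$-functions, formalized in Lean, has recently been announced by Alp\"oge and Claude; see the account of Banks \cite{Ba}. We have not checked it, so we keep the hypothesis in the statement. Granted that result, Theorem \ref{th3} is unconditional and is stronger than Theorem \ref{th1}. Theorems \ref{th1} and \ref{th2} use no information about zeros.

We do not prove the conjecture that $P_k^*=1$ for fixed $k$. It would imply that $r_\chi\le k$ for almost all $\chi$, which seems to be open even on GRH. Note also that a bound $k^{-Ak}$ with $A>2$, for all large $k$ in the range of Theorem \ref{th3}, would improve the classical conditional estimate $r_\chi\le(\frac12+o(1))\log q/\log\log q$.

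Several of our tools come from earlier work. We raise each Dirichlet polynomial to the highest power that its length permits, as in zero-density theory and in the work of Soundararajan \cite{S} and Harper \cite{Ha} on moments. Exponential decay for orders of vanishing was proved for modular $L$-functions by Heath-Brown and Michel \cite{HM}, although such a bound does not by itself control a prescribed derivative. In Theorem \ref{th2} we take the real part of a mollified value, which is the idea behind the two-piece mollifier of \cite{MV}. Our addition is a bound for the cross term that does not require the mollifier to be shortened. The criterion in Theorem \ref{th3} rests on an iteration of Laguerre type, which Dong and Zhao \cite[\S6]{DZ} use to compare $L^{(k)}(\frac12,\chi)$ with $L(\frac12,\chi)$. The deduction of \eqref{super} is in the spirit of Hughes and Rudnick \cite{HR}.

\subsection{Notation \& Conventions}
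We treat two families together, indexed by $\theta\in\{1,2\}$:
\[
\mathscr F_1=\Cq\ \ (\text{with } Q=q),\qquad \mathscr F_2=\bigcup_{Q/2<q\le Q}\Cq .
\]
Throughout, $Q$ is large. If $\varphi^*(q)$ is the number of primitive characters, then $|\Cq|=\frac12\varphi^*(q)+O(1)\gg q/(\log\log q)^2$. Also $|\mathscr F_2|\gg Q^2$. We write $\E$ for the average over $\mathscr F_\theta$ and $\|Y\|_r=(\E|Y|^r)^{1/r}$. We put
\[
\ell=\log Q,\qquad x_n=\frac{\log n}{\ell},\qquad \LL(z)=L\Big(\frac12+\frac z\ell,\chi\Big).
\]
The number $\eta\in(0,\frac1{100}]$ is fixed. Implied constants, and the positive constants $B$ and $c$, may depend on $\eta$ and may change from line to line. For $H\in C_c^\infty(\mathbb R)$ we write $H(x)=\int\widehat H(t)e^{-itx}dt$ and
\[
\N_B(H)=\int_{\mathbb R}|\widehat H(t)|(1+|t|)^B\,dt\ll_B\sum_{j\le B+2}\int_{\mathbb R}|H^{(j)}(x)|\,dx.
\]

\section{The Mollified Pieces of $L^{(k)}(\frac12,\chi)$}

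For $\chi\in\Cq$, the functional equation reads
\begin{equation}\label{fe}
e^z\gamma(z)\LL(z)=\varepsilon_\chi\overline{\LL(-\bar z)},\qquad
\gamma(z)=\Big(\frac q{\pi Q}\Big)^{z/\ell}\,\frac{\Gamma(\frac14+\frac z{2\ell})}{\Gamma(\frac14-\frac z{2\ell})},
\end{equation}
where $|\varepsilon_\chi|=1$. In the disc $|z|\le\ell/4$, the function $\log\gamma(z)$ is holomorphic and $O(|z|/\ell)$. If we define
\[
\D_kF=\frac{d^k}{dz^k}\Big(e^z\gamma(z)F(z)\Big)\Big|_{z=0},
\]
then $L^{(k)}(\frac12,\chi)=0$ if and only if $\D_k\LL=0$. Roughly speaking, $\D_k$ multiplies the $n$-th term of a Dirichlet series by $(1-x_n)^k$. We shall cut the series into pieces and show that the first piece almost always dominates the others.

For a function $f$ which vanishes for large $x$, let
\[
A_f(z)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}e^{-zx_n}f(x_n),\qquad
M_f(z)=\sum_{n\ge1}\frac{\mu(n)\chi(n)}{\sqrt n}e^{-zx_n}f(x_n).
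\]
Fix a smooth function $V$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, such that $|V^{(j)}|\le B^{j+1}j!^2$ for all $j$. For instance, $V'$ may be a multiple of $\exp(-1/((x-\frac12)(1-x)))$ on $(\frac12,1)$. Put $V_\delta(x)=V(x/\delta)$. Our mollifier is
\[
M=M_{V_{\eta^2}}(k).
\]
Let $f_0=V_\eta$. By a partition of unity there are finitely many smooth functions $f_1,f_2,\dots$, depending only on $\eta$, with two properties. First, $f_j$ is supported in $[\xi_j,(1+\eta)\xi_j]$ for some $\xi_j\in[\frac\eta4,\frac9{10}]$. Second, $W=\sum_{j\ge0}f_j$ equals $1$ on $(-\infty,\frac9{10}]$. Note that $W$ vanishes on $[1,\infty)$. With $\T=\LL-A_W$, we have
\begin{equation}\label{split}
\D_k\LL=\D_kA_{f_0}+\sum_{j\ge1}\D_kA_{f_j}+\D_k\T .
\end{equation}
Theorem \ref{th1} follows from the next two propositions.

\begin{proposition}\label{prop1}
Let $k\le\ell/40$ be sufficiently large in terms of $\eta$. Then $|M\,\D_kA_{f_0}|\ge c$ for all $\chi\in\mathscr F_\theta$ outside a proportion $O(e^{-(2\theta-23\eta)k})$.
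\end{proposition}

\begin{proposition}\label{prop2}
Let $1\le k\le\ell/40$ and $j\ge1$. If $m$ is a positive integer with $m\le2$ or $m\le(1-6\eta)\theta/\xi_j$, then
\[
\|M\,\D_kA_{f_j}\|_{2m}\ll k^B(1-\xi_j)^k .
\]
Moreover, $\|M\,\D_k\T\|_2\ll k^B10^{-k}$.
\end{proposition}

For Theorem \ref{th2} we use the following result.

\begin{proposition}\label{prop3}
Let $G(x,y)=\sum_jg_j(x)R_j(y)$ be a finite sum with $G(0,0)=1$. Here the $R_j$ are real polynomials, and the $g_j$ are real, smooth functions on $[0,\frac12]$ with $g_j(\frac12)=0$. Let $R_{j,q}$ be polynomials of bounded degree which tend to $R_j$ as $q\to\infty$, and let $\mathscr S_q$ be the set of $\chi\in\Cq$ such that $R_{j,q}(-\frac d{dz})\LL(z)$ vanishes at $z=0$ for every $j$. For $r=1,2,3$ put
\[
I_r=\iint\limits_{\substack{0\le x\le 1/2,\ 0\le y\le1\\ (r-1)/2\le x+y\le r/2}}\Big(\frac{\partial G}{\partial x}-\frac{\partial G}{\partial y}\Big)^2dx\,dy,
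\]
and let $I=I_1+I_2+I_3$. Then
\[
\liminf_{q\to\infty}\Big(1-\frac{|\mathscr S_q|}{|\Cq|}\Big)\ge
\Big(1+\frac I2+\frac12\min\Big\{I,\sqrt{I_3(4I_2+I_3)}\Big\}\Big)^{-1}.
\]
\end{proposition}

\section{Some Preliminary Results}

Suppose that $U$ is smooth, equal to $1$ on $(-\infty,a]$ and to $0$ on $[b,\infty)$. The function $\widetilde U(u)=-u^{-1}\int U'(x)e^{ux}dx$ is holomorphic apart from a simple pole at $u=0$ with residue $1$, and
\begin{equation}\label{inv}
U(x)=\frac1{2\pi i}\int_{(\sigma)}\widetilde U(u)e^{-ux}\,du\qquad(\sigma>0).
\end{equation}
Integrating by parts gives $\widetilde U(u)\ll_{j,U}|u|^{-j}\max(e^{a\re u},e^{b\re u})$ for each $j\ge1$. For $U=V_\delta$ we may take $j$ to be about a small multiple of $|u|^{1/2}$. This yields
\begin{equation}\label{gev}
u\widetilde V_\delta(u)\ll e^{-c|u|^{1/2}}\max\big(e^{\delta\re u/2},e^{\delta\re u}\big)\qquad(\delta=\eta\text{ or }\eta^2).
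\end{equation}
We also record that, for $Y\ge0$ and $1\le k\le\ell$,
\begin{equation}\label{mer}
\sum_p\frac{\min(1,Ykx_p)}p\,e^{-kx_p/2}\ll\log(2+Y).
\end{equation}
This follows from Mertens' estimates on splitting the sum at $kx_p=1/(2+Y)$ and at $kx_p=1$.

\begin{lemma}\label{mean}
Let $0<\delta\le1$ and $N\le Q^{\theta-\delta}$. With absolute implied constants, we have
\[
\E\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll\delta^{-2}\sum_{n\le N}|a_n|^2
\]
and, if $x^m\le N$,
\[
\E\Big|\sum_{p\le x}a_p\chi(p)\Big|^{2m}\ll\delta^{-2}\,m!\Big(\sum_{p\le x}|a_p|^2\Big)^m .
\]
If $\theta=1$, $\delta$ is fixed and $a_n\ll_\varepsilon q^\varepsilon$ for every $\varepsilon>0$, then
\begin{equation}\label{first}
\E\sum_{n\le q^{2-\delta}}\frac{a_n\chi(n)}{\sqrt n}=a_1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta=2$ the first claim follows from the large sieve inequality. Let $\theta=1$. For $(nn',q)=1$ we have (see \cite[Lemma 4.1]{BM})
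\[
\sum_{\chi\in\Cq}\chi(n)\overline\chi(n')=\frac12\sum_\pm\sum_{d\mid(q,n\pm n')}\varphi(d)\mu(q/d),
\]
which is at most $(q,n-n')+(q,n+n')$ in absolute value. Also $\sum_{1\le h\le H}(q,h)\le H\tau(q)$, where $\tau$ is the divisor function. Taking $n'=1$ gives \eqref{first}.

By the same bounds, the off-diagonal terms in the mean square contribute $\ll N\tau(q)|\Cq|^{-1}\sum|a_n|^2$. This is acceptable if $\delta\log\log q$ exceeds a suitable absolute constant. Otherwise we extend the sum to all characters (mod $q$) and use $q/|\Cq|\ll(\log\log q)^2\ll\delta^{-2}$. The second claim follows from the first, since a multinomial coefficient is at most $m!$.
\end{proof}

Given a set $\Pi$ of primes up to $Q$, let $X$ be the random completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle for $p\in\Pi$, and zero for $p\notin\Pi$. Put
\[
\zeta_X(z)=\prod_{p\in\Pi}\big(1-X(p)p^{-1/2}e^{-zx_p}\big)^{-1}.
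\]
Let $A_H^X$ and $M_H^X$ denote $A_H(0)$ and $M_H(0)$ with $X$ in place of $\chi$. Norms of these quantities refer to the expectation $\mathbf E$ over $X$.

\begin{lemma}\label{model}
Fix $m\in\mathbb N$. If $H\in C_c^\infty(\mathbb R)$ and $|\re z|\le1$, then
\[
\|\zeta_X(z)M_H^X\|_{2m}\ll_m(1+|z|)^B\N_B(H)
\]
uniformly in $\Pi$, where $B$ depends only on $m$.
\end{lemma}

\begin{proof}
We have $M_H^X=\int\zeta_X(it)^{-1}\widehat H(t)\,dt$. The factor at $p$ of $\zeta_X(z)/\zeta_X(it)$ is $1+U_p$, where $\mathbf EU_p=0$ and $U_p\ll p^{-1/2}\min(1,|z-it|x_p)$. Hence
\[
\mathbf E|1+U_p|^{2m}=1+O_m\big(p^{-1}\min(1,|z-it|x_p)\big).
\]
By independence and \eqref{mer} with $k=1$, we get $\|\zeta_X(z)/\zeta_X(it)\|_{2m}\le(2+|z-it|)^B$. Minkowski's inequality completes the proof.
\end{proof}

We next quote the twisted second and fourth moments. Let $\nu\in\{1,2\}$, and let $\boldsymbol\alpha$ and $\boldsymbol\beta$ be $\nu$-tuples of complex numbers. For $(hl,q)=1$, let $Z_{h,l}(\boldsymbol\alpha;\boldsymbol\beta)$ be the meromorphic continuation of
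\[
\sum_{\substack{hm_1\cdots m_\nu=ln_1\cdots n_\nu\\ (m_jn_j,q)=1}}\ \prod_{j\le\nu}m_j^{-1/2-\alpha_j}n_j^{-1/2-\beta_j}.
\]
Given $S,S'\subset\{1,\dots,\nu\}$ of the same size, form $(\boldsymbol\alpha';\boldsymbol\beta')$ by exchanging the $\alpha_j$, $j\in S$, with the $\beta_j$, $j\in S'$, and changing the signs of the entries moved. Put
\[
\Phi(\alpha)=\Big(\frac q\pi\Big)^{-\alpha}\frac{\Gamma(\frac14-\frac\alpha2)}{\Gamma(\frac14+\frac\alpha2)},\qquad
\Delta=2+\sum_{j\le\nu}(|\alpha_j|+|\beta_j|).
\]

\begin{lemma}\label{twist}
There is an absolute constant $c_0\in(0,\frac12]$ with the following property. Suppose that all shifts have real part at most $c_0/\log q$ in absolute value. Suppose also that the numbers $\alpha_i+\beta_j$, and $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ if $\nu=2$, are $\gg1/\log q$ in absolute value. Define $E_{h,l}$ by
\begin{multline*}
\frac2{\varphi^*(q)}\sum_{\chi\in\Cq}\chi(h)\overline\chi(l)\prod_{j\le\nu}L(\tfrac12+\alpha_j,\chi)L(\tfrac12+\beta_j,\overline\chi)\\
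=\sum_{|S|=|S'|}Z_{h,l}(\boldsymbol\alpha';\boldsymbol\beta')\prod_{j\in S}\Phi(\alpha_j)\prod_{j\in S'}\Phi(\beta_j)+E_{h,l}.
\end{multline*}
Then, for $y\le q$,
\[
\sum_{\substack{h,l\le y\\ (hl,q)=1}}\frac{|E_{h,l}|}{\sqrt{hl}}\ll_\varepsilon q^\varepsilon\Delta^B\times
\begin{cases}yq^{-1/2}&\text{if }\nu=1,\\ y^{13/10}q^{-1/20}&\text{if }\nu=2.\end{cases}
\]
\end{lemma}

\begin{proof}
The quantity $E_{h,l}$ depends only on $h/l$. For $\nu=2$ and $(h,l)=1$, Theorem 1.1 of \cite{GWZ} states that $E_{h,l}\ll q^{-1/20+\varepsilon}(h+l)^{3/10}\Delta^B$, and we sum this trivially. (There $Z_{h,l}$ is written out as an Euler product.)

For $\nu=1$ and shifts of size at most $2/\log q$, this is Lemma 4.4 of \cite{BM}, which follows \cite{IS}. The imaginary parts of the shifts affect the error terms in that proof only through the factor $H(s)g^\pm_{\alpha,\beta}(s)$ in the weight functions of \cite[Lemma 4.2]{BM}. By Stirling's formula, this factor is $\ll(\Delta\log q)^Be^{B|s|}$ on any fixed vertical line with $\re s>-\frac12$. With the choice $G(s)=e^{s^2}$ made there, the same proof therefore applies in our range, at the cost of a factor $q^\varepsilon\Delta^B$.
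\end{proof}

\begin{lemma}\label{moll}
Put $c_1=c_0/4$ and fix $\delta>0$. Let $H\in C_c^\infty(\mathbb R)$ vanish for $x\ge\frac12-\delta$ if $\nu=1$, and for $x\ge\frac1{300}$ if $\nu=2$. Then, for $\re z\ge-c_1$,
\[
\|\LL(z)M_H(0)\|_{2\nu}\ll_\delta(1+|z|)^B\N_B(H).
\]
\end{lemma}

\begin{proof}
It is enough to average over a single set $\Cq$ with $Q/2<q\le Q$. Let $t$ be real and take
\[
\alpha_j=\frac{it+a_j}\ell,\qquad\beta_j=\frac{-it+b_j}\ell,\qquad|a_j|=jc_1,\quad|b_j|=(j+2)c_1 .
\]
We apply Lemma \ref{twist} to the mean of $|M_H(0)|^{2\nu}\prod_jL(\frac12+\alpha_j,\chi)L(\frac12+\beta_j,\overline\chi)$. Since $|H|\le\N_B(H)$, the error terms contribute $\ll(1+|t|)^B\N_B(H)^{2\nu}$.

In each main term we have $|\alpha_i'+\beta_j'|\asymp1/\ell$ for all $i,j$. Let $\Pi$ be the set of primes $p\le Q$ not dividing $q$, and let $\zeta_>(s)=\zeta(s)\prod_{p\le Q}(1-p^{-s})$. We separate the primes up to $Q$ in the Euler product of $Z_{h,l}$, and use Ramanujan's identity for the others. This gives
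\[
Z_{h,l}(\boldsymbol\alpha';\boldsymbol\beta')=
\frac{\prod_{i,j}\zeta_>(1+\alpha_i'+\beta_j')}{\zeta_>\big(2+\sum_j(\alpha_j'+\beta_j')\big)^{\nu-1}}\
\mathbf E\Big[X(h)\overline{X(l)}\prod_{j\le\nu}\zeta_X(\ell\alpha_j')\,\overline{\zeta_X(\ell\overline{\beta_j'})}\Big].
\]
The fraction is $O(1)$ by Mertens' theorem. Summing over $h$ and $l$ replaces $X(h)\overline{X(l)}$ by $|M_H^X|^{2\nu}$. Since $\Phi(\alpha_j),\Phi(\beta_j)\ll\Delta$, H\"older's inequality and Lemma \ref{model} show that each main term is also $\ll(1+|t|)^B\N_B(H)^{2\nu}$.

The mean value is entire in the $a_j$ and $b_j$, so this bound persists inside the circles. Taking $a_j=b_j=\re z$ proves the lemma for $|\re z|\le c_1$. Finally, for $B\geq2$ the function $\E|\LL(z)M_H(0)(2+z)^{-B}|^{2\nu}$ is subharmonic in $\re z\ge0$ and tends to zero at infinity there. The maximum principle gives the remaining range.
\end{proof}

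\section{Proof of Proposition \ref{prop1}}

We compare both $A_{f_0}$ and $M$ with the Euler product
\[
\PP(z)=\prod_{p\le Q^\eta}\big(1-\chi(p)p^{-1/2}e^{-zx_p}\big)^{-1}.
\]
Put $g(w)=\log\PP(kw)-\log\PP(k)$.

\begin{lemma}\label{good}
Outside a proportion $O(e^{-(2\theta-23\eta)k})$ of $\mathscr F_\theta$, we have
\begin{equation}\label{gbound}
g(w)\ll\sqrt k\,|w|^{1/4}\qquad\text{for all $w$ with }\re w\ge1-2\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $\re w\ge\frac12$ and $y\ge0$ we have $|e^{-wy}-e^{-y}|\le\min(2,|w-1|y)e^{-y/2}$. So, by \eqref{mer}, the squares of primes contribute $O(\log(2+|w|))$ to $g(w)$. Higher powers contribute $O(1)$. The primes contribute $\sum_{1\le j\le2\eta k}S_j(w)$, where
\[
S_j(w)=\sum_{\substack{p\le Q^\eta\\ j-1<kx_p\le j}}\frac{\chi(p)}{\sqrt p}\big(e^{-wkx_p}-e^{-kx_p}\big).
\]
Let $\sigma=1-3\eta$. On the line $\re w=\sigma$, the squares of the absolute values of the coefficients of $S_j$ have sum
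\[
\ll e^{-2\sigma j}\log(2+|w|)\ll e^{-2\sigma j}|w|^{1/4}.
\]
For $j=1$ this follows from \eqref{mer}. For $j\ge2$ it holds because $\sum1/p\ll1$ over the range of summation.

Take $m=\lfloor(\theta-\eta)k/j\rfloor$, so that $8\le m\le2k$ and $mj\ge(\theta-3\eta)k$. Let $\Sigma_j$ be the supremum of $|S_j(w)w^{-1/4}|$ over $\re w\ge1-2\eta$. The function $(S_j(w)w^{-1/4})^{2m}$ is holomorphic in $\re w\ge\sigma$ and decays like $|w|^{-m/2}$ there. By Cauchy's formula and Lemma \ref{mean},
\[
\E\,\Sigma_j^{2m}\le\frac1{2\pi\eta}\int_{(\sigma)}\E|S_j(w)|^{2m}\frac{|dw|}{|w|^{m/2}}\ll(Ck)^me^{-2\sigma jm}
\]
with $C$ absolute. Hence the proportion of characters with $\Sigma_j>\sqrt{Ck}\,e^{-\eta j}$ is
\[
\ll e^{-2(1-4\eta)(\theta-3\eta)k}\le e^{-(2\theta-22\eta)k}.
\]
We discard these characters for each $j$. Those that remain satisfy $\sum_j\Sigma_j\ll\sqrt k$.
\end{proof}

Now fix a character satisfying \eqref{gbound}. If $|z|=k$, then on any vertical line in the $u$-plane with $\re(z+u)\ge(1-2\eta)k$ we have
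\begin{equation}\label{line}
\int\Big|\frac{\PP(z+u)}{\PP(k)}\Big|^{\pm1}e^{-c|u|^{1/2}}|du|\le e^{O(\sqrt k)}.
\end{equation}
Indeed, $|g((z+u)/k)|\le B(\sqrt k+k^{1/4}|u|^{1/4})\le\frac c2|u|^{1/2}+O(\sqrt k)$. The Dirichlet series of $\PP$ and of $\LL$ agree for $n\le Q^\eta$, as do those of their reciprocals. So \eqref{inv} gives
\[
A_{f_0}(z)=\frac1{2\pi i}\int_{(2k)}\PP(z+u)\widetilde V_\eta(u)\,du,\qquad
M=\frac1{2\pi i}\int_{(2k)}\frac{\widetilde V_{\eta^2}(u)}{\PP(k+u)}\,du .
\]
Move both lines to $\re u=-\eta k$. By \eqref{gev} and \eqref{line}, we find that
\begin{equation}\label{approx}
M\PP(k)=1+O(e^{-ck})\qquad\text{and}\qquad A_{f_0}(z)=\PP(z)+O\big(e^{-ck}|\PP(k)|\big),
\end{equation}
the latter on the arc $|z|=k$, $\re z\ge(1-\eta)k$. On the rest of the circle we instead use the line $\re(z+u)=(1-\frac\eta2)k$. No pole is crossed, and we obtain
\[
|e^zA_{f_0}(z)|\le e^{(1-\eta/2)k+O(\sqrt k)}|\PP(k)|.
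\]
Cauchy's formula on the circle $z=ke^{i\phi}$ now yields
\[
\D_kA_{f_0}=\frac{k!\,e^k}{2\pi k^k}\,\gamma(k)\PP(k)\bigg(\int_{-\phi_0}^{\phi_0}\exp\big(k(e^{i\phi}-1-i\phi)+\psi(\phi)\big)\,d\phi+O(e^{-ck})\bigg),
\]
where $\cos\phi_0=1-\eta$ and $\psi(\phi)=g(e^{i\phi})+\log\gamma(ke^{i\phi})-\log\gamma(k)$.

We have $\psi(0)=0$. By \eqref{gbound} and Cauchy's estimates, $\psi'$ and $\psi''$ are $O(\sqrt k)$ on $[-\phi_0,\phi_0]$. Thus $\psi(\phi)=b\sqrt k\,\phi+O(\sqrt k\,\phi^2)$ for a complex number $b=b(\chi)\ll1$. On setting $\phi=t/\sqrt k$, the integrand becomes
\[
\exp\Big(-\frac{t^2}2+bt+O\Big(\frac{t^2+|t|^3}{\sqrt k}\Big)\Big).
\]
It is also bounded by $\exp(-t^2/5+O(|t|))$ on the whole range, since $1-\cos\phi\ge\phi^2/5$. So the integral is $\sqrt{2\pi/k}\,(e^{b^2/2}+o(1))$ as $k\to\infty$, uniformly in $\chi$ and $Q$. By Stirling's formula and \eqref{approx},
\[
M\,\D_kA_{f_0}=\gamma(k)\big(e^{b^2/2}+o(1)\big).
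\]
Since $b\ll1$ and $|\gamma(k)|\asymp1$, Proposition \ref{prop1} follows.

\section{Proof of Proposition \ref{prop2}}

We have $M=M_H(0)$, where $H(x)=V_{\eta^2}(x)V(-kx)e^{-kx}$, and $\N_B(H)\ll k^{B+2}$. By Lemma \ref{moll},
\begin{equation}\label{LM}
\|\LL(z)M\|_{2\nu}\ll(k+|z|)^B\qquad(\re z\ge0,\ \nu=1,2).
\end{equation}
Let $f$ be a fixed smooth function supported in $[-1,\xi]$, where $\xi\le1$. Let $m$ be a fixed positive integer with $m\le2$ or $m(\xi+\eta^2)\le\theta-\eta$. We claim that
\begin{equation}\label{AM}
\|A_f(z)M\|_{2m}\ll k^B\max_{x\in\operatorname{supp}f}e^{-x\re z}\qquad(|z|\le10k).
\end{equation}
Put $F(x)=f(x)e^{-zx}$. It suffices to bound the left-hand side by $k^B\N_B(F)$.

Suppose first that $m\le2$. Mellin inversion and a shift of contour give $A_f(z)=\int\LL(it)\widehat F(t)\,dt$, and we apply \eqref{LM} with $\nu=m$.

Suppose next that $m(\xi+\eta^2)\le\theta-\eta$. Then $(A_f(z)M)^m$ is a Dirichlet polynomial of length at most $Q^{\theta-\eta}$. Let $\Pi$ consist of all primes up to $Q$. By Lemma \ref{mean} and the orthonormality of the non-zero $X(n)$,
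\[
\|A_f(z)M\|_{2m}\ll\|A_F^XM_H^X\|_{2m}\le\int\|\zeta_X(it)M_H^X\|_{2m}|\widehat F(t)|\,dt ,
\]
and we apply Lemma \ref{model}. This proves \eqref{AM}.

For $f=f_j$ we take $\xi=(1+\eta)\xi_j$, so that $\xi+\eta^2\le(1+5\eta)\xi_j$. Every $m$ in the proposition is therefore admissible. On the circle $|z|=k/(1-\xi_j)$, whose radius is at most $10k\le\ell/4$, the bound \eqref{AM} gives $\|e^z\gamma(z)A_{f_j}(z)M\|_{2m}\ll k^Be^k$. By Cauchy's formula,
\[
\|M\,\D_kA_{f_j}\|_{2m}\ll k^Be^k\,k!\,\Big(\frac{1-\xi_j}k\Big)^k\ll k^{B+1}(1-\xi_j)^k .
\]

In the same way, the bound for $\T$ follows once we show that
\begin{equation}\label{tail}
\|e^z\T(z)M\|_2\ll k^Be^k\qquad(|z|=10k).
\end{equation}
If $\re z\ge1$, we insert \eqref{inv} into $A_W(z)$ and move the line past the pole at $u=0$. This gives
\[
\T(z)=-\frac1{2\pi i}\int_{(-\re z)}\LL(z+u)\widetilde W(u)\,du .
\]
Thus $\|\T(z)M\|_2\ll k^Be^{-\frac9{10}\re z}$ by \eqref{LM}, which implies \eqref{tail}.

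If $\re z\le1$, we treat $\LL$ and $A_W$ separately. We have $\|e^z\LL(z)M\|_2\ll k^B$ by \eqref{LM}, combined with \eqref{fe} when $\re z<0$. The sum $A_W$ is unchanged if we alter $W$ on $x<0$ so that it is supported in $[-1,1]$. Then \eqref{AM} gives $\|e^zA_W(z)M\|_2\ll k^B$. This proves \eqref{tail}, and with it Proposition \ref{prop2}.

\section{Proof of Proposition \ref{prop3}}

In this section $\theta=1$, and all limits are taken as $q\to\infty$. We begin with a form of the usual mollified second moment.

\begin{lemma}\label{second}
Let $f$ and $g$ be smooth and compactly supported in $(-1,\frac12)$. Locally uniformly for $|\re a|,|\re b|<c_0$, we have
\[
\E\Big[\LL(a)M_f(0)\,\overline{\LL(\bar b)M_{\bar g}(0)}\Big]\to f(0)g(0)+\int_0^1e^{-(a+b)y}dy\int_0^{1/2}(f'+af)(g'+bg)\,dx .
\]
\end{lemma}

\begin{proof}
By the maximum principle we may assume that $a$ and $b$ are bounded and $|a+b|\gg1$. We apply Lemma \ref{twist} with $\nu=1$, whose error terms contribute $o(1)$. Write $f(x)=\int_{(1)}f^*(u)e^{-ux}du$ with $f^*$ rapidly decreasing, and similarly for $g$. Let $\zeta_q$ be the zeta-function with the Euler factors at $p\mid q$ removed, and put $Z(w)=\zeta_q(1+w/\ell)$. The main term with $S=\emptyset$ is the integral of $f^*(u)g^*(v)$ against
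\[
Z(a+b)\prod_{p\nmid q}\Big(1-\frac{e^{-(u+b)x_p}+e^{-(v+a)x_p}-e^{-(u+v)x_p}}p\Big)
=\frac{Z(a+b)Z(u+v)}{Z(u+b)Z(v+a)}\prod_{p\nmid q}(1+\epsilon_p).
\]
Here $\epsilon_p\ll p^{-2}$, and $\epsilon_p\to0$ for each $p$. Since $\sum_{p\mid q}(\log p)/p\ll\log\log q$, we have $Z(w)\sim\varphi(q)\ell/(qw)$ locally uniformly in $w\neq0$. For $\re w\ge\frac12$, the estimate \eqref{mer} shows that $|Z(w)/Z(1)|^{\pm1}\ll(2+|w|)^B$. By dominated convergence, this main term tends to
\[
\int_{(1)}\int_{(1)}f^*(u)g^*(v)\frac{(u+b)(v+a)}{(a+b)(u+v)}\,du\,dv=\frac1{a+b}\int_0^{1/2}(f'-bf)(g'-ag)\,dx .
\]
The limit of the other main term is found by replacing $(a,b)$ with $(-b,-a)$ and multiplying by $e^{-a-b}$. To add the two, we use
\[
(f'-bf)(g'-ag)=(f'+af)(g'+bg)-(a+b)(fg)'. \qedhere
\]
\end{proof}

We may approximate $g_j$ and $g_j'$ in $L^2[0,\frac12]$, keeping $g_j(0)$ fixed, and so assume that $g_j$ extends to a smooth function compactly supported in $(-1,\frac12)$. Put
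\[
Y(z)=\sum_jM_{g_j}(z)\,R_{j,q}\Big(-\frac d{dz}\Big)\LL(z).
\]
Then $Y(0)=0$ for $\chi\in\mathscr S_q$. When $\re z$ is large, $Y(z)=\sum_nd_n\chi(n)n^{-1/2}e^{-zx_n}$, where $d_1\to1$ and $d_n\ll\tau(n)(1+x_n)^B$.

Write $\partial=\frac\partial{\partial x}-\frac\partial{\partial y}$. We have $e^{-ay}(f'+af)=\partial(f(x)e^{-ay})$, and $\partial$ commutes with multiplication by functions of $x+y$. We apply Lemma \ref{second} to the functions $g_j(x)e^{-itx}$ and $g_{j'}(x)e^{it'x}$, and differentiate at $a=it$, $b=-it'$. For fixed real $t$ and $t'$, this gives
\[
\E\big[Y(it)\overline{Y(it')}\big]\to1+\int_0^1\!\int_0^{1/2}(\partial G)^2e^{-i(t-t')(x+y)}\,dx\,dy .
\]
Also $\|Y(it)\|_2\ll(1+|t|)^B$, by Lemma \ref{moll} and Cauchy's formula. For real $\phi\in C_c^\infty(\mathbb R)$, define
\[
Y[\phi]=\sum_n\frac{d_n\chi(n)}{\sqrt n}\phi(x_n)=\int Y(it)\widehat\phi(t)\,dt .
\]
Put $Y[1]=Y(0)$ and extend the definition linearly. By dominated convergence,
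\begin{equation}\label{iso}
\|Y[\phi]\|_2^2\to\phi(0)^2+\int_0^1\!\int_0^{1/2}(\partial G)^2\phi(x+y)^2\,dx\,dy
\end{equation}
whenever $\phi$ is the sum of a constant and a function in $C_c^\infty(\mathbb R)$. In particular, $\E|Y(0)|^2\to1+I$.

It remains to bound the mean of $Y(0)^2$. Let $\delta>0$ be small. Choose $\phi_1,\phi_2,\phi_3\in C_c^\infty(\mathbb R)$, with values in $[0,1]$, as follows. For $r=1,2$, let $\phi_r$ equal $1$ on $[0,\frac r2-3\delta]$ and vanish for $x\ge\frac r2-2\delta$. Let $\phi_3$ equal $1$ on $[0,\frac32]$ and vanish for $x\ge\frac32+\delta$. Put $Y_r=Y[\phi_r]$.

By \eqref{iso}, $\|Y(0)-Y_3\|_2\to0$. Each of $Y_3$, $Y_2^2$, $Y_1Y_2$ and $Y_1Y_3$ is a Dirichlet polynomial of length at most $q^{2-\delta}$, so its mean tends to $1$ by \eqref{first}. Thus $\E\,Y(0)\to1$. Moreover, the identity
\[
Y_3^2=(Y_3-Y_2)(Y_3+Y_2-2Y_1)+Y_2^2+2Y_1Y_3-2Y_1Y_2
\]
shows that
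\[
\big|\E[Y(0)^2]-1\big|\le\|Y_3-Y_2\|_2\,\|Y_3+Y_2-2Y_1\|_2+o(1).
\]
We evaluate these norms by \eqref{iso} and let $\delta\to0$. Their squares tend to $I_3$ and $4I_2+I_3$. Since $2(\re Y)^2=|Y|^2+\re(Y^2)\le2|Y|^2$, we conclude that
\[
\E\big[(\re Y(0))^2\big]\le1+\frac I2+\frac12\min\Big\{I,\sqrt{I_3(4I_2+I_3)}\Big\}+o(1).
\]
The function $\re Y(0)$ has mean $1+o(1)$ and vanishes on $\mathscr S_q$. Cauchy's inequality now gives Proposition \ref{prop3}.

\section{Completing the Proofs of Theorems \ref{th1} \& \ref{th2}: Choosing the parameters}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $k$ is large in terms of $\eta$. Suppose that $L^{(k)}(\frac12,\chi)=0$ and that $\chi$ is not exceptional in Proposition \ref{prop1}. By \eqref{split}, one of the boundedly many numbers $|M\,\D_kA_{f_j}|$ $(j\ge1)$ and $|M\,\D_k\T|$ is $\gg1$. Put
\[
m_j=\max\big\{2,\lfloor(1-6\eta)\theta/\xi_j\rfloor\big\}.
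\]
By Proposition \ref{prop2} and Markov's inequality, the proportion of $\chi\in\mathscr F_\theta$ with $L^{(k)}(\frac12,\chi)=0$ is
\[
\ll e^{-(2\theta-23\eta)k}+k^B100^{-k}+k^B\sum_{j\ge1}(1-\xi_j)^{2m_jk}.
\]
Write $m=m_j$, so that $\xi_j>(1-6\eta)\theta/(m+1)$. If $\theta=1$, then
\[
(1-\xi_j)^{2m}\le\Big(\frac{m+6\eta}{m+1}\Big)^{2m}\le e^{12\eta}\Big(\frac m{m+1}\Big)^{2m}\le\frac{16}{81}\,e^{12\eta},
\]
because $(1+1/m)^m$ increases with $m$. If $\theta=2$, then
\[
(1-\xi_j)^{2m}\le\Big(\frac{m-1+12\eta}{m+1}\Big)^{2m}\le e^{48\eta}\Big(\frac{m-1}{m+1}\Big)^{2m}\le e^{-4+48\eta}.
\]
Since $\frac1{100}<e^{-4}<e^{-2}<\frac{16}{81}$, the theorem follows on taking $\eta$ small.
\end{proof}

The case $\nu=2$ of Lemma \ref{twist} was needed only when $(1-6\eta)\theta/\xi_j<2$. This never happens for $\theta=2$. For $\theta=1$ we can avoid it by replacing $2$ with $1$ in the definition of $m_j$, which leads to the constant $\frac14$ mentioned in the introduction.

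\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $L'(\frac12,\chi)=0$. Then $\LL'(0)=0$, and also
\[
0=\D_1\LL=(1+\gamma'(0))\LL(0)+\LL'(0).
\]
Hence $\LL(0)=0$ when $q$ is large. We may therefore use both of the polynomials $1$ and $y$ in Proposition \ref{prop3}. We take
\[
G(x,y)=(1-2x)\big(1-y-\tfrac x2\big),\qquad\text{for which}\qquad\partial G=2y-\tfrac32 .
\]
Then $(I_1,I_2,I_3)=(\frac{17}{96},\frac{10}{96},\frac1{96})$, and so $P_1^*\ge192/(220+\sqrt{41})$.

Now let $k\ge2$. We have $\D_k\LL=R_q(-\frac d{dz})\LL(z)|_{z=0}$, where
\[
R_q(y)=\sum_{j\le k}\binom kj\gamma^{(j)}(0)(1-y)^{k-j}\to(1-y)^k .
\]
With $\lambda$ as in \eqref{BM}, we use the same weight as \cite{BM}:
\[
G(x,y)=f(x)(1-y)^k,\qquad f(x)=\frac{\sinh(\lambda(\frac12-x))}{\sinh(\lambda/2)}.
\]
Writing $u=1-y$, we have $\partial G=f'u^k+kfu^{k-1}$. Therefore
\[
I=\int_0^{1/2}\Big(\frac{f'^2}{2k+1}+ff'+\frac{k^2f^2}{2k-1}\Big)dx=\omega_k .
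\]
The region defining $I_3$ is $u\le x$. Integrating over $u$, and then integrating the cross term by parts, gives
\[
I_3=\int_0^{1/2}\Big(\frac{f'^2x^{2k+1}}{2k+1}-\frac{k(k-1)}{2k-1}f^2x^{2k-1}\Big)dx .
\]
We drop the negative term and substitute $x=\frac12e^{-2r}$, so that $\frac12-x\le r$. As $\lambda\le k+1$, we obtain
\[
I_3\le\frac{k^2\,2^{-2k-1}}{(2k-1)\sinh^2(\lambda/2)}\int_0^\infty\cosh^2((k+1)r)\,e^{-4(k+1)r}dr\le\frac{7\cdot4^{-k}}{96\sinh^2(\lambda/2)},
\]
since the integral equals $7/(24(k+1))$. Now $\omega_k\ge\frac12(\coth\frac\lambda2-1)=1/(e^\lambda-1)$ and $e^\lambda\ge13$. Hence
\[
\frac1{\sinh^2(\lambda/2)}=\frac{4e^\lambda}{(e^\lambda-1)^2}\le\frac{13}3\,\omega_k,\qquad\text{and so}\qquad I_3\le\frac9{25}\,4^{-k}\omega_k .
\]
Finally, $\frac12\sqrt{I_3(4I_2+I_3)}\le\sqrt{I_3I}\le\frac35\,2^{-k}\omega_k$, and Proposition \ref{prop3} completes the proof.
\end{proof}

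\section{Proof of Theorem \ref{th3}}

Assume GRH, and let $\chi\in\mathscr F_\theta$ have conductor $q$. Let $1\le k\le\ell/40$ and put $A=\frac12\log(q/\pi)$, so that $k/A\le\frac1{19}$. Write
\[
L(\tfrac12+s,\chi)=h(s)F(s),\qquad h(s)=\frac1{\Gamma(\frac14+\frac s2)}=\sum_{j\ge0}h_js^j,\qquad F(s)=e^{-As}\,\Xi(s).
\]
The function $t\mapsto\Xi(it)$ is a constant multiple of a real entire function of order one with only real zeros. By Hadamard's theorem, $\Xi$ is a locally uniform limit of polynomials whose zeros are purely imaginary.

Suppose that a polynomial $p$ has no zeros in $\re s<0$. Then $\re(p'/p)\le0$ in that half-plane, and so $|p'-Ap|\ge A|p|$ there. Hence $p'-Ap$ also has no zeros in $\re s<0$, and the inequality holds at $s=0$ by continuity. Iterating and passing to the limit, we find that
\begin{equation}\label{lag}
|F^{(j+1)}(0)|\ge A|F^{(j)}(0)|\qquad(j\ge0).
\end{equation}
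On the circle $|s|=\frac12$ we have $|h(s)/h_0|=|(1+2s)\Gamma(\frac54)/\Gamma(\frac54+\frac s2)|\le4$. Thus $|h_j|\le2^{j+2}h_0$. By the Leibniz formula and \eqref{lag},
\[
|L^{(k)}(\tfrac12,\chi)|\ge|F^{(k)}(0)|\Big(h_0-\sum_{j\ge1}|h_j|(k/A)^j\Big)\ge\frac9{17}\,h_0|F^{(k)}(0)|.
\]
So if $L^{(k)}(\frac12,\chi)=0$, then \eqref{lag} forces $F^{(j)}(0)=0$ for all $j\le k$. This means that $r_\chi>k$. The converse is trivial.

Next we apply Weil's explicit formula \cite[Theorem 12.13]{MoV} to the function $\max(0,1-|u|/\log x)$, where $x\ge2$. It states that
\[
\log x\sum_{t}\Big(\frac{\sin(\frac t2\log x)}{\frac t2\log x}\Big)^2=\log q+O(1)-2\re\sum_{n\le x}\frac{\Lambda(n)\chi(n)}{\sqrt n}\Big(1-\frac{\log n}{\log x}\Big),
\]
where $\frac12+it$ runs over the non-trivial zeros. We keep only the zeros with $t=0$ and estimate the proper prime powers trivially. This gives
\begin{equation}\label{rank}
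r_\chi\le\frac\ell{\log x}+O(1)+2\Big|\sum_{p\le x}a_p\chi(p)\Big|,\qquad a_p=\frac{\log p}{\sqrt p\,\log x}\Big(1-\frac{\log p}{\log x}\Big).
\end{equation}
Here $\sum a_p\ll\sqrt x/\log^2x$ and $\sum a_p^2\ll1$. The choice $x=\ell^2$ recovers the bound $r_\chi\le(\frac12+o(1))\ell/\log\ell$, so there are no exceptions for larger $k$.

To prove \eqref{super} we may assume that $k$ is large. Put $n=\lfloor k-k/\log k\rfloor$ and $x=Q^{1/(n+1)}$. If $r_\chi>k$, then the sum in \eqref{rank} exceeds $k/(3\log k)$ in absolute value. By Lemma \ref{mean}, with $m=\theta n$ and $\delta=1/(n+1)$, the proportion of such characters is
\[
\ll k^2\Big(\frac{C_1\log^2k}k\Big)^{\theta n}\le\Big(\frac{C_2\log^2k}k\Big)^{\theta k}
\]
for absolute constants $C_1$ and $C_2$, because $k^{k-n}=e^{O(k)}$. Theorem \ref{th3} follows.

\medskip

For small $k$, Proposition \ref{prop3} supplies explicit bounds. Let $p_j$ be the Legendre polynomials, and let
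\[
K(y,y')=\sum_{j\le k}(2j+1)p_j(1-2y)p_j(1-2y')
\]
be the reproducing kernel for polynomials of degree at most $k$ on $[0,1]$. Put
\[
\kappa_k=\int_0^{1/2}K(-x,-x)\,dx,\qquad G(x,y)=\frac1{\kappa_k}\int_x^{1/2}K(x+y-s,-s)\,ds .
\]
Then $G$ has degree at most $k$ in $y$, with $G(0,0)=1$ and $G(\frac12,y)=0$. Also $\partial G=-K(y,-x)/\kappa_k$, so $I=1/\kappa_k$. It follows, unconditionally, that $r_\chi\le k$ for a proportion at least $\kappa_k/(1+\kappa_k)-o(1)$ of $\Cq$. On GRH, Theorem \ref{th3} turns this into $P_k^*\ge\kappa_k/(1+\kappa_k)$. We have $\kappa_2=\frac{123}4$, $\kappa_3=\frac{1133}4$, $\kappa_4>2949$ and $\kappa_5>32899$.

\begin{table}[ht]
\caption{Lower bounds for $P_k^*$.}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Bui--Milinovich \cite{BM} & Theorem \ref{th2} & On GRH\\
\hline
1 & 0.7544 & 0.8480 & --\\
2 & 0.9083 & 0.9384 & 0.9685\\
3 & 0.9642 & 0.9791 & 0.9964\\
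4 & 0.9853 & 0.9920 & 0.9996\\
5 & 0.9935 & 0.9966 & 0.9999\\
\hline
\end{tabular}
\end{table}

\end{document}
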